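\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=3cm,right=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\numberwithin{theorem}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\AP}{\mathbf{A}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\dep}{\mathrm{dp}}
\newcommand{\dsd}{\,{\ast\ast}\,}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gJ}{\mathcal{J}}
\newcommand{\gR}{\mathcal{R}}
\newcommand{\gL}{\mathcal{L}}
\newcommand{\gH}{\mathcal{H}}

\title{Hall matrices, quantifier depth, and aperiodic pointlikes}
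\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a constant factor, the length of the two-sided Krohn-Rhodes decomposition needed in Henckell's aperiodic pointlike theorem. For subsets of size at most $r$ in semigroups of order $n$, the worst-case length is $\Theta(\sqrt{rn})$, uniformly for $2 \leq r \leq n$. In particular, the optimal quantifier depth for first order separation is $\Theta(\sqrt{n})$, already over a fixed alphabet. For aperiodic semigroups of order $n$, the worst-case length is $\Theta(n^{1/3})$. The upper bounds rest on an induction on the dimension of a matrix representation, which uses K\H{o}nig's theorem and costs two quantifiers per dimension.
\end{abstract}

\maketitle

\section*{Introduction}
By the theorems of Sch\"utzenberger~\cite{Sch65} and McNaughton and Papert~\cite{MP71}, a regular language is first order definable exactly when an aperiodic semigroup recognizes it. The more general question of whether two regular languages can be separated by a first order sentence is governed by the aperiodic pointlike pairs of a semigroup recognizing both~\cite{Alm99}. Larger pointlike sets play the same role for several languages at once. The variety $\AP$ of aperiodic semigroups is the union of the iterated two-sided semidirect powers $\SL^k$ of the variety of semilattices, and $k$ corresponds to quantifier depth. It is therefore natural to ask at which level of this hierarchy the pointlike sets of a given semigroup stabilize.

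Henckell~\cite{Hen88} described the aperiodic pointlikes of a finite semigroup $S$ as the sets obtained from the singletons by three closure operations; a simpler proof is in~\cite{HRS10}, and a generalization in~\cite{GS19b}. Place and Zeitoun~\cite{PZ16} found an inductive proof, which gives separators of quantifier depth $|A|2^{|S|^2}$ over an alphabet $A$. Van Gool and Steinberg~\cite[Thm.~4.3]{GS19}, by means of their merge decomposition, showed that the $\AP$-pointlikes and $\SL^k$-pointlikes of an $A$-generated semigroup $S$ agree for\footnote{We quote the value obtained in their proof.} $k = (|A|-1)2^{\binom{|S|}{2}} + 2^{|S|} - 1$. This is the best published bound that we know. When $S$ is itself aperiodic, the question is for which $k$ one has $S \in \SL^k$, and Sch\"utzenberger's induction gives a bound linear in $|S|$.

This paper finds the correct orders of growth. Let $\kappa(n,r)$ be the least $k \geq 1$ such that, in every semigroup of order at most $n$, every $\SL^k$-pointlike set with at most $r$ elements is $\AP$-pointlike. We prove that, for an absolute constant $c > 0$ and all $2 \leq r \leq n$,
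\[ c\sqrt{rn} \;\leq\; \kappa(n,r) \;\leq\; 2\sqrt{rn} + 3\lceil \log_2(n+1) \rceil. \]
Thus the optimal bound in terms of $|S|$ in the theorem of van Gool and Steinberg is $\Theta(|S|)$, and for separation it is $\Theta(\sqrt{|S|})$. Our tool, developed in Section~\ref{sec:dim}, is a form of Henckell's theorem for matrices in which the depth is twice the dimension. In Section~\ref{sec:upper}, we apply it to Sch\"utzenberger representations to obtain the upper bound (Theorem~\ref{thm:upper}); this also reproves Henckell's theorem. In Section~\ref{sec:ap}, we show that an aperiodic semigroup of order $n$ lies in $\SL^k$ for some $k = O(n^{1/3})$. Section~\ref{sec:lower} contains the matching lower bounds (Corollary~\ref{cor:aplower} and Theorem~\ref{thm:lower}).

Several ingredients come from earlier work. Cutting a word at distinguished letters and treating the pieces as new letters is the scheme of~\cite{Wil99,PZ16,GS19}; what changes here is the choice of those letters and the induction parameter. The passage from a matrix product $LR$ to $RL$ is familiar from shift equivalence~\cite{Wil73}. One of the two cases in Section~\ref{sec:ap} is Sch\"utzenberger's argument. Bounded counters are the classical witnesses for the strictness of the dot-depth hierarchy~\cite{BK78,Tho84}, and they also serve as an obstruction in the study of quantum query complexity over aperiodic monoids~\cite{LS26}. Hiding nondeterministic choices in the exponents of an extra letter, so as to keep a semigroup small, is an idea used by Place and Zeitoun in~\cite{PZ18}.

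Our upper bounds do not depend on the number of generators, and our lower bound uses fewer than $3r$ of them. With six generators we lose at most a factor $\log^2 n$, and for $r = n$ some loss is unavoidable (Proposition~\ref{prop:gens}). We do not determine the exact size of this loss.

\section{Preliminaries}\label{sec:prelim}
We refer to~\cite{RS09} for Green's relations, stability, relational morphisms, and the two-sided semidirect product of semigroups ($\bowtie$) and of varieties ($\ast\ast$). Varieties are varieties of finite semigroups, and $S$ is always a finite semigroup. We write $S^I$ for $S$ with a new identity $I$, and extend homomorphisms $\phi \colon A^+ \to S$ to $A^* \to S^I$; we call $\phi(w)$ the \emph{value} of $w$. Put $\SL^1 := \SL$, $\SL^{k+1} := \SL \dsd \SL^k$, and $\lambda(n) := \lceil \log_2 (n+1) \rceil$.

\subsubsection*{Quantifier depth}
For $u,v \in A^*$, write $u \equiv_k v$ if $u$ and $v$ satisfy the same first order sentences of quantifier depth at most $k$, in the signature with the order and the letter predicates. We use the following standard properties; see, e.g.,~\cite{Str94}. The relation $\equiv_k$ is a congruence of finite index, $\equiv_0$ is universal, and $w^N \equiv_k w^{N+1}$ for $N \geq 2^k$. Moreover,
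\begin{itemize}
\item[(EF)] $u \equiv_{k+1} v$ if, and only if, for every factorization $u = xay$ with $a \in A$ there is a factorization $v = x'ay'$ with $x \equiv_k x'$ and $y \equiv_k y'$, and vice versa.
\end{itemize}
The next two facts are well known.

\begin{fact}\label{fac:free}
For $k \geq 1$, the semigroup $F_k := A^+/{\equiv_k}$ is the free $A$-generated member of $\SL^k$. In particular, homomorphisms between free semigroups preserve $\equiv_k$.
\end{fact}
\begin{proof}
This is clear for $k = 1$; we pass from $k$ to $k+1$. By (EF), $\equiv_{k+1}$ is the kernel of the map $w \mapsto \tau(w) := \{([x],a,[y]) : w = xay\} \subseteq F_k^I \times A \times F_k^I$. The map $w \mapsto (\tau(w),[w])$ is a homomorphism into a two-sided semidirect product of a semilattice of sets with $F_k$, so $F_{k+1} \in \SL^{k+1}$. Conversely, consider a homomorphism $(\psi_1,\psi_2) \colon A^+ \to E \bowtie T$, with $E \in \SL$ and $T \in \SL^k$. Then $\psi_2$ factors through $F_k$, and $\psi_1(w) = \sum_{w = xay} \psi_2(x)\psi_1(a)\psi_2(y)$ depends only on $\tau(w)$.
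\end{proof}

\begin{fact}\label{fac:cut}
If $u \equiv_{k+h} v$ and $u = u_0a_1u_1 \cdots a_lu_l$, with $a_j \in A$ and $l < 2^h$, then $v = v_0a_1v_1 \cdots a_lv_l$ with $v_j \equiv_k u_j$ for all $j$.
\end{fact}
\begin{proof}
If $l > 0$, apply (EF) to $a_{\lceil l/2 \rceil}$, and use induction on $h$ on either side.
\end{proof}

\subsubsection*{Pointlikes}
A set $X \subseteq S$ is \emph{$\V$-pointlike} if every relational morphism from $S$ to a member of the variety $\V$ relates all of $X$ to a common element. These sets form a collection $\PL_\V(S)$. By Fact~\ref{fac:free}, if $\phi \colon A^+ \to S$ is onto, then $X$ is $\SL^k$-pointlike exactly when its elements are the values of pairwise $\equiv_k$-equivalent words.

For $X \subseteq S$, let $X^{\omega+\ast} := \bigcup_{j \geq 0} X^\omega X^j$, where $X^\omega$ is the idempotent power of $X$. Equivalently, $X^{\omega+\ast} = \bigcup_{j \geq N} X^j$ for all large $N$. Let $\Sat(S)$ be the least collection of subsets of $S$ that contains the singletons and is closed under subsets, products and $X \mapsto X^{\omega+\ast}$. The easy half of Henckell's theorem (see~\cite[Sec.~4]{GS19}) gives
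\[ \Sat(S) \subseteq \PL_\AP(S) \subseteq \PL_{\SL^k}(S) \quad \text{for all } k \geq 1. \]

\subsubsection*{Sch\"utzenberger representations}
For a finite group $G$, let $M_d(G)$ be the monoid of $d \times d$ matrices whose entries are subsets of $G$, with union as addition. Its identity is $\one$. For trivial $G$, these are the Boolean matrices. Inclusions and unions are taken entrywise, and $X^{\omega+\ast}$ is defined as above. Given $\mu \colon S^I \to M_d(G)$ and $Y \subseteq S^I$, put $\mu(Y) := \bigcup_{y \in Y}\mu(y)$.

Call a $\gJ$-class $J$ of $S$ a \emph{right class} if it has at most as many $\gL$-classes as $\gR$-classes, and a \emph{left class} otherwise. Let $d_J$ be the smaller of the two numbers, so that $d_J^2 \leq |J|$. Recall that $S$ acts on each $\gR$-class $R$ by partial maps: $x \cdot s := xs$ when $xs \in R$. The following classical construction does not require $J$ to be regular.

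\begin{fact}\label{fac:rep}
Let $J$ be a right class. There are a finite group $G_J$, an integer $d \leq d_J$, and a monoid homomorphism $\mu_J \colon S^I \to M_d(G_J)$ such that, for all $s \in S^I$ and $Y \subseteq S^I$,
\[ x, xs \in J \text{ and } \mu_J(s) \subseteq \mu_J(Y) \quad \text{imply} \quad xs \in xY. \]
The same holds for a left class, with $sx$ and $Yx$ in place of $xs$ and $xY$.
\end{fact}
\begin{proof}
By Green's lemma, if $x \mathrel{\gL} ax$, then left multiplication by $a$ is an isomorphism from the partial action on the $\gR$-class of $x$ to that on the $\gR$-class of $ax$. Hence all $\gR$-classes in $J$ carry isomorphic actions. Fix one of them, $R$, and let $G_J$ be the automorphism group of the action, written on the left. It acts freely, since $S^I$ is transitive on $R$. By the first sentence, each $\gH$-class of $R$ lies in one orbit, so there are $d \leq d_J$ orbits. Choose representatives $x_1,\dots,x_d$, and put $\mu_J(s)_{ij} := \{g : x_i \cdot s = gx_j\}$. This is a homomorphism, because the two actions commute. If $\mu_J(s) \subseteq \mu_J(Y)$ and $(gx_i) \cdot s$ is defined, then $x_i \cdot s = x_i \cdot y$ for some $y \in Y$, whence $(gx_i) \cdot s = (gx_i) \cdot y$. This property transfers to every $\gR$-class in $J$. Finally, $x, xs \in J$ implies $xs \mathrel{\gR} x$ by stability. For a left class, argue dually, with $\mu_J(s)_{ij} := \{g : s \cdot x_j = x_ig\}$.
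\end{proof}

\section{Induction on the dimension}\label{sec:dim}
In this section, we consider the following data:
\begin{itemize}
\item a finite group $G$ and an integer $d \geq 0$;
\item a finite directed graph $\Gamma$, with loops and multiple edges allowed, in which the edge $e$ runs from $e^-$ to $e^+$;
\item a label $\mu(e) \in M_d(G)$ for each edge $e$.
\end{itemize}
We regard paths as words over the set of edges, and extend $\mu$ to them multiplicatively; empty paths have label $\one$. The \emph{content} of a path is its set of edges. Let $\Sat_\mu(p,q)$, for vertices $p,q$, be the least family of downward closed subsets of $M_d(G)$ such that $\Sat_\mu(p,q)$ contains the label of each path from $p$ to $q$, $\Sat_\mu(p,q)\Sat_\mu(q,q') \subseteq \Sat_\mu(p,q')$, and $\Sat_\mu(p,p)$ is closed under $X \mapsto X^{\omega+\ast}$.

A matrix $X \in M_d(G)$ is a \emph{Hall matrix} if, for some permutation $\pi$, all entries $X_{i,\pi(i)}$ are non-empty. Products of Hall matrices are Hall. We call an edge \emph{Hall} if its label is, and \emph{narrow} otherwise. The first two lemmas deal with the two kinds of edges.

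\begin{lemma}\label{lem:konig}
If $X \in M_d(G)$ is not Hall, then $X = LR$ for a $d \times (d-1)$ matrix $L$ and a $(d-1) \times d$ matrix $R$.
\end{lemma}
\begin{proof}
By K\H{o}nig's theorem on matchings and vertex covers in bipartite graphs, $d-1$ lines (rows or columns) cover the non-empty entries of $X$. Thus $X$ is a union of $d-1$ matrices, each supported on one line. Each of these is a column vector times a row vector. Take these vectors as the columns of $L$ and the rows of $R$.
\end{proof}

\begin{lemma}\label{lem:hall}
Let $w$ be a path of Hall edges from $p$ to $q$. The union of the labels of all paths from $p$ to $q$ with the same content as $w$ lies in $\Sat_\mu(p,q)$.
\end{lemma}
\begin{proof}
A product of matrices containing $\one$ contains each of its factors. Hence, for each vertex $x$, there is a largest matrix $H_x \in \Sat_\mu(x,x)$ containing $\one$. A Hall matrix $X$ contains an invertible element of the finite monoid $M_d(G)$, so $X^\omega \supseteq \one$ and $X^{\omega+\ast} \supseteq \one \cup X$. Therefore $H_x$ contains every Hall matrix in $\Sat_\mu(x,x)$.

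Let $\Delta$ be the subgraph traversed by $w$. Write $w = w_0e_1w_1 \cdots e_lw_l$, where the $e_i$ are the edges joining different strongly connected components of $\Delta$. A path never returns to a component that it has left. So the components form a chain, and $e_i$ is the only edge of $\Delta$ leaving the component of $w_{i-1}$. Every path $u$ in $\Delta$ from $p$ to $q$ thus factors as $u_0e_1u_1 \cdots e_lu_l$, where $u_i$ has the same endpoints as $w_i$.

Let $x_i$ be the initial vertex of $w_i$, and pick a path $v_i$ in $\Delta$ from the end of $w_i$ to $x_i$. Replacing $v_i$ by $(v_iw_i)^Nv_i$ for a suitable $N$, we may assume $\mu(v_iw_i) \supseteq \one$. Then
\[ \mu(u_i) \subseteq \mu(u_iv_i)\mu(w_i) \subseteq H_{x_i}\mu(w_i). \]
Hence $\mu(u)$ is contained in $H_{x_0}\mu(w_0e_1)H_{x_1} \cdots H_{x_l}\mu(w_l)$, which lies in $\Sat_\mu(p,q)$ and does not depend on $u$.
\end{proof}

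All of our upper bounds derive from the next statement.

\begin{proposition}\label{prop:dim}
If $W$ is a non-empty set of pairwise $\equiv_{2d}$-equivalent paths from $p$ to $q$, then $\bigcup_{u \in W}\mu(u) \in \Sat_\mu(p,q)$.
\end{proposition}
\begin{proof}
We use induction on $d$, for all labelled graphs at once. For $d = 0$ there is only one matrix. Let $d \geq 1$. The paths in $W$ have the same content, so, by Lemma~\ref{lem:hall}, we may assume that each contains a narrow edge. For every narrow edge $e$, fix a factorization $\mu(e) = L_eR_e$ as in Lemma~\ref{lem:konig}.

Define a graph $\Gamma'$ whose vertices are the narrow edges of $\Gamma$. It has an edge $(e,C,f)$ from $e$ to $f$ whenever $C$ is the content of a possibly empty path of Hall edges from $e^+$ to $f^-$. Let $X_{e,C,f}$ be the union of the labels of all such paths with content $C$; it lies in $\Sat_\mu(e^+,f^-)$ by Lemma~\ref{lem:hall}. Put
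\[ \mu'(e,C,f) := R_eX_{e,C,f}L_f \in M_{d-1}(G). \]

\begin{claim}
If $Y \in \Sat_{\mu'}(e,f)$, then $L_eYR_f \in \Sat_\mu(e^-,f^+)$.
\end{claim}
\begin{proof}[Proof of Claim.]
We show that either $e = f$ and $Y \subseteq \one$, or $Y \subseteq R_eXL_f$ for some $X \in \Sat_\mu(e^+,f^-)$. This holds for the labels of edges and of empty paths, and passes to smaller matrices. Matrices contained in $\one$ cause no difficulty in products or under $Y \mapsto Y^{\omega+\ast}$. For the others, we have
\[ (R_eXL_f)(R_fX'L_g) = R_e\big(X\mu(f)X'\big)L_g, \qquad (R_eXL_e)^{\omega+\ast} = R_e\big((X\mu(e))^{\omega+\ast}X\big)L_e, \]
the latter because $(R_eXL_e)^{j+1} = R_e(X\mu(e))^jXL_e$ for all $j$. This proves the alternative. Accordingly, $L_eYR_f$ is contained in $\mu(e)$ or in $\mu(e)X\mu(f)$.
\end{proof}

Write $u \in W$ as $u_0e_1u_1 \cdots e_lu_l$, displaying all its narrow edges, and let $C_i$ be the content of $u_i$. Sentences of depth $2$ determine $e_1$, $e_l$, $C_0$ and $C_l$. Thus $e := e_1$ and $f := e_l$ are independent of $u$, and Lemma~\ref{lem:hall} gives $X_0 \in \Sat_\mu(p,e^-)$ and $X_1 \in \Sat_\mu(f^+,q)$ with $\mu(u_0) \subseteq X_0$ and $\mu(u_l) \subseteq X_1$ for all $u \in W$. Let
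\[ u' := (e_1,C_1,e_2)(e_2,C_2,e_3) \cdots (e_{l-1},C_{l-1},e_l), \]
a possibly empty path from $e$ to $f$ in $\Gamma'$. Then $\mu(u) \subseteq X_0L_e\,\mu'(u')\,R_fX_1$.

Identify the $i$th position of $u'$ with the position of $e_i$ in $u$. A position $x$ of $u$ is a position of $u'$ carrying the letter $(a,C,b)$ if, and only if,
\[ a(x) \wedge \exists y > x\, \Big[ b(y) \wedge \bigwedge_{c \in C} \exists z\,(x<z<y \wedge c(z)) \wedge \bigwedge_{c \notin C} \neg\exists z\,(x<z<y \wedge c(z)) \Big]. \]
These formulas have depth $2$. Substitute them for the letter predicates, and relativize quantifiers to their disjunction. This turns a sentence of depth $2d-2$ about $u'$ into one of depth at most $2d$ about $u$. Hence the paths $u'$, for $u \in W$, are pairwise $\equiv_{2d-2}$-equivalent. By induction, $Y := \bigcup_{u \in W}\mu'(u')$ lies in $\Sat_{\mu'}(e,f)$. By the claim, $\bigcup_{u \in W}\mu(u) \subseteq X_0L_eYR_fX_1 \in \Sat_\mu(p,q)$.
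\end{proof}

\begin{corollary}\label{cor:dim}
Let $\phi \colon A^+ \to S$ be a homomorphism, $\mu \colon S^I \to M_d(G)$ a monoid homomorphism, and $W \subseteq A^*$ a non-empty set of pairwise $\equiv_{2d}$-equivalent words. There is $Y \in \Sat(S) \cup \{\{I\}\}$ such that $\mu(\phi(w)) \subseteq \mu(Y)$ for all $w \in W$.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:dim} to the graph with one vertex $p$ and edge set $A$, labelled by $\mu \circ \phi$. The map $Y \mapsto \mu(Y)$ preserves products and unions. Hence each member of $\Sat_{\mu\circ\phi}(p,p)$ is contained in $\mu(Y)$ for some $Y \in \Sat(S) \cup \{\{I\}\}$.
\end{proof}

Before turning to semigroups, we note what this says about automata.

\begin{corollary}\label{cor:nfa}
Let $L_1,L_2$ be accepted by nondeterministic automata with $d$ states in total. If a first order sentence separates $L_1$ from $L_2$, then so does one of depth at most $2d$.
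\end{corollary}
\begin{proof}
Suppose that no sentence of depth $2d$ does, and pick $u_i \in L_i$ with $u_1 \equiv_{2d} u_2$. Let $S$ be the semigroup of Boolean transition matrices of the disjoint union of the automata. The set $Y$ of Corollary~\ref{cor:dim} contains, for each $i$, an element linking an initial to a final state of the $i$th automaton. If $Y = \{I\}$, both languages contain the empty word. Otherwise $Y$ is $\SL^k$-pointlike for every $k$, so $L_1$ and $L_2$ contain $\equiv_k$-equivalent words for every $k$.
\end{proof}

\section{The upper bound for aperiodic pointlikes}\label{sec:upper}
Fix an onto homomorphism $\phi \colon A^+ \to S$. The representation $\mu_J$ is small, but it controls multiplication on one side only, and the side depends on $J$. We therefore read words in an order adapted to these sides.

To \emph{peel} a word $u \in A^+$ is to repeat the following step until nothing is left: remove the last letter of the current word if its value lies in a right class, and the first letter if its value lies in a left class. The \emph{class} of a position of $u$ is the $\gJ$-class of the current value just before that position is removed. The position is \emph{marked} if its removal changes the $\gJ$-class, in $S^I$, of the current value. Values only go up in the $\gJ$-order, so there are at most $|S|$ marked positions. The position removed last is marked.

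After an unmarked position, the next position to be removed is its neighbour, from the same side and with the same class. Hence an interval of unmarked positions is removed in consecutive steps from one side, and all its positions have the same class $J$, which we call the class of the interval. The current value lies in $J$ both before and after these steps.

\begin{lemma}\label{lem:peel}
Let $u = v_0a_1v_1 \cdots a_lv_l$, where $a_j \in A$ and no $v_j$ contains a marked position. Let $Y_0,\dots,Y_l \subseteq S^I$. Suppose that $Y_j = \{I\}$ if $v_j$ is empty, and that $\mu_J(\phi(v_j)) \subseteq \mu_J(Y_j)$ if $v_j$ is non-empty of class $J$. Then $\phi(u) \in Y_0\phi(a_1)Y_1 \cdots \phi(a_l)Y_l$.
\end{lemma}
\begin{proof}
Put the factors back in the reverse order of their removal. We show that the current value always lies in the corresponding subproduct. This is clear when a letter $a_j$ or an empty factor is added. Suppose that $v_j$, of class $J$, is added to a word with value $x$. If $J$ is a right class, then $v_j$ is added on the right and $x, x\phi(v_j) \in J$, so $x\phi(v_j) \in xY_j$ by Fact~\ref{fac:rep}. The case of a left class is dual.
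\end{proof}

\begin{theorem}\label{thm:upper}
Let $|S| \leq n$, $1 \leq r \leq n$, and $k := 2\lfloor\sqrt{rn}\rfloor + 3\lambda(n)$. Every $\SL^k$-pointlike subset of $S$ with at most $r$ elements lies in $\Sat(S)$. Thus $\kappa(n,r) \leq k$. In particular,
\[ \PL_\AP(S) = \Sat(S) = \PL_{\SL^{2n+3\lambda(n)}}(S). \]
\end{theorem}
\begin{proof}
Put $D := \lfloor\sqrt{rn}\rfloor$ and $\lambda := \lambda(n)$. Let $u_1,\dots,u_r \in A^+$ be $\equiv_k$-equivalent to a word $w$. We must show that $X := \{\phi(u_1),\dots,\phi(u_r)\}$ lies in $\Sat(S)$.

We first align the words. For each $i$, cut $u_i$ at its marked positions, of which there are fewer than $2^\lambda$. Fact~\ref{fac:cut} gives a corresponding factorization of $w$, with $\equiv_{2D+2\lambda}$-equivalent gaps. Together, these $r$ factorizations single out at most $n^2 < 2^{2\lambda}$ positions of $w$. Display all of them as $w = w_0a_1w_1 \cdots a_lw_l$, where $l \geq 1$. Now apply Fact~\ref{fac:cut} in the other direction, to each gap of the $i$th factorization of $w$. We obtain
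\[ u_i = v_{i,0}a_1v_{i,1} \cdots a_lv_{i,l}, \qquad v_{i,j} \equiv_{2D} w_j, \]
where no $v_{i,j}$ contains a marked position of $u_i$.

Fix $j$. If $w_j$ is empty, then so are all $v_{i,j}$, and we put $Y_j := \{I\}$. Otherwise, no $v_{i,j}$ is empty. Let $J_1,\dots,J_p$, with $p \leq r$, be the distinct classes of $v_{1,j},\dots,v_{r,j}$. Let $\mu$ be the block diagonal sum of $\mu_{J_1},\dots,\mu_{J_p}$, over the group $G_{J_1} \times \dots \times G_{J_p}$. Since the classes are disjoint, the Cauchy-Schwarz inequality bounds the dimension of $\mu$ by
\[ \sqrt{|J_1|} + \dots + \sqrt{|J_p|} \leq \sqrt{rn}, \]
and hence by $D$. Corollary~\ref{cor:dim} gives $Y_j \in \Sat(S) \cup \{\{I\}\}$ with $\mu(\phi(v_{i,j})) \subseteq \mu(Y_j)$ for all $i$.

Lemma~\ref{lem:peel} now applies to every $u_i$ with the same sets $Y_j$. We conclude that $X \subseteq Y_0\phi(a_1)Y_1 \cdots \phi(a_l)Y_l \in \Sat(S)$.
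\end{proof}

\begin{corollary}\label{cor:sep}
Let $L_1,L_2 \subseteq A^+$ be recognized by one homomorphism onto a semigroup of order $n \geq 2$. If a first order sentence separates them, then so does one of depth at most $2\sqrt{2n} + 3\lambda(n)$.
\end{corollary}
\begin{proof}
The languages are inseparable at depth $k$ exactly when some pair $\{s_1,s_2\}$, with $s_i$ in the image of $L_i$, is $\SL^k$-pointlike. Apply Theorem~\ref{thm:upper} with $r = 2$.
\end{proof}

\section{Two-sided decompositions of aperiodic semigroups}\label{sec:ap}
For an aperiodic semigroup we can do better. We use Section~\ref{sec:dim} for the $\gJ$-classes with small $d_J$, and Sch\"utzenberger's argument~\cite{Sch65} for the few that remain.

\begin{theorem}\label{thm:ap}
An aperiodic semigroup $S$ of order $n$ lies in $\SL^k$ for some $k \leq 5n^{1/3} + \lambda(n) + 2$.
\end{theorem}
\begin{proof}
Let $\phi \colon A^+ \to S$ be onto, and put $D := \lfloor (4n)^{1/3} \rfloor$ and $k_0 := 2D + 2 + \lambda(n)$. Call a $\gJ$-class $J$ of $S$, and its elements, \emph{thin} if $d_J \leq D$, and \emph{thick} otherwise. For $s \in S^I$, let $h(s)$ be the number of thick classes above or equal to that of $s$. Then $4h(s) \leq 4n/(D+1)^2 \leq (4n)^{1/3}$.

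\begin{claim}
Let $J$ be a thin right class. If $x, x\phi(z) \in J$ and $z \equiv_{2D+2} z'$, then $x\phi(z') = x\phi(z)$. The dual statement holds for thin left classes.
\end{claim}
\begin{proof}[Proof of Claim.]
As $\gH$-classes are trivial, the $\gR$-class of $x$ has at most $D$ elements. Adding a sink makes the action on it total, and gives a representation by Boolean matrices of dimension at most $D+1$. By aperiodicity, each member of $\Sat(S)$ has at most one element. So, by Corollary~\ref{cor:dim}, the total maps induced by $z$ and $z'$ are contained in a single total map. They are therefore equal.
\end{proof}

Let $\dep(s)$ be the least $k$ for which $\phi^{-1}(s)$ is a union of $\equiv_k$-classes. We prove, by downward induction in the $\gJ$-order, that $\dep(s) \leq k_0 + 4h(s)$, and that $\dep(s) \leq k_0 + 4h(s) - 2$ if $s$ is thick. Since $3 \cdot 4^{1/3} < 5$, the theorem then follows from Fact~\ref{fac:free}. Clearly $\dep(I) \leq 1$. Let $s = \phi(u) \in S$.

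\smallskip
\noindent\underline{Case 1. $s$ is thin.} Let $v \equiv_k u$, where $k := k_0 + 4h(s)$. Peel $u$ until the current word $u'$ is empty or has a thick value. The positions removed so far all have thin classes.

If $u'$ is empty, apply Fact~\ref{fac:cut} to the marked positions of $u$. Otherwise, $1 \leq h(\phi(u')) \leq h(s)$, and the at most two positions adjacent to $u'$ are marked. Apply Fact~\ref{fac:cut} to these positions first. The factor of $v$ corresponding to $u'$ is $\equiv_{k-2}$-equivalent to it, and so has the same value by induction. Then apply Fact~\ref{fac:cut} to the remaining marked positions on either side of $u'$, noting that $k - 2 - \lambda(n) \geq 2D+2$.

In both situations, $v$ arises from $u$ by replacing $u'$ with a word of the same value, and unmarked intervals of thin class with $\equiv_{2D+2}$-equivalent words. Rebuild $u$ from $u'$ in the reverse order of peeling, and rebuild $v$ alongside it. By the claim, the values agree at every stage. Thus $\phi(v) = s$.

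\smallskip
\noindent\underline{Case 2. $s$ is thick.} Put $k := k_0 + 4h(s) - 4$, and let $v \equiv_{k+2} u$. Every $t >_\gJ s$ has $h(t) < h(s)$, and hence $\dep(t) \leq k$. Let $xa$, with $a \in A$, be the shortest prefix of $u$ whose value is $\gJ$-equivalent to $s$. Then $\phi(xa) \mathrel{\gR} s$ and $\phi(x) >_\gJ s$. By (EF), $v$ has a prefix with value $\phi(xa)$, so $\phi(v) \leq_\gR s$. Dually, $\phi(v) \leq_\gL s$. By stability and triviality of $\gH$, it remains to show that $\phi(v) \geq_\gJ s$.

If not, take a shortest factor of $v$ whose value is not $\geq_\gJ s$. Since $u$ and $v$ contain the same letters, it has the form $azb$, with $a,b \in A$ and $z \in A^*$. If $\phi(z) \mathrel{\gJ} s$, then $\phi(zb) \mathrel{\gR} \phi(z)$, so $\phi(azb) \mathrel{\gR} \phi(az) \geq_\gJ s$, which is false. Hence $\phi(z) >_\gJ s$. By Fact~\ref{fac:cut}, $u$ has a factor $az'b$ with $z' \equiv_k z$. Then $\phi(azb) = \phi(az'b) \geq_\gJ s$, a contradiction.
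\end{proof}

\section{Lower bounds}\label{sec:lower}
Fix integers $q,m \geq 1$. Let $L = 2^t$ be the least power of two with $L/2 > 2m+2$, so that $L \leq 16m$, and let $N := 2^{qm}$. We first describe $q$ linked counters that force quantifier depth greater than $qm$. We then build a semigroup of order $O(qm^2)$ in which an element can certify the behaviour of any one of the counters. Partial maps act on the right.

\subsubsection*{Linked counters}
Let $C := \{a_j,b_j : 1 \leq j \leq q\}$. For $1 \leq i \leq q$, \emph{counter $i$} is the following action of $C^*$ on $\Z$: the letter $a_i$ adds $1$, the letter $b_i$ subtracts $1$, the letters of index $i-1$ change the sign, and all other letters do nothing. Let $z_i(w)$ be the image of $0$ under $w$. Thus $w$ acts as $z \mapsto \pm z + z_i(w)$, and $z_i(w)$ has the parity of the number of letters of index $i$ in $w$. In particular,
\begin{equation}\label{eq:trans}
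\text{if $i = 1$ or $z_{i-1}(w) = 0$, then $w$ acts on counter $i$ as a translation.}
\end{equation}
Let $B_i$ be the set of words all of whose prefixes $x$ satisfy $|z_i(x)| < L/2$. Restrict the action of each letter on the first $i$ counters to a partial map of the box $\{z \in \Z : |z| < L/2\}^i$, and let $T_i$ be the semigroup generated by these partial maps.

\begin{lemma}\label{lem:sound}
Each $T_i$ is aperiodic. Moreover, there is $k$ with the following property: if $w_1,\dots,w_{q+1} \in C^*$ are pairwise $\equiv_k$-equivalent, $w_i \in B_i$ for $i \leq q$, and $w_{q+1} \in B_q$, then $z_q(w_q) = z_q(w_{q+1})$.
\end{lemma}
\begin{proof}
If no positive power of $w \in C^+$ fixes a point of the box, then some power of $w$ is the empty map. Otherwise, \eqref{eq:trans} shows successively that $w$ acts on counters $1,\dots,i$ as the translation by $0$, so $w$ is a partial identity. Hence $T_i$ is aperiodic.

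Choose $k$ with $T_1,\dots,T_q \in \SL^k$. Then $w_1,\dots,w_{q+1}$ induce the same partial map on each box. Suppose that they all lie in $B_1 \cap \dots \cap B_{i-1}$. Then $w_i$ is defined at the origin of the $i$th box, hence so are the others, and they all lie in $B_i$. By induction they are all defined at the origin of the last box, and they send it to the same point.
\end{proof}

\begin{lemma}\label{lem:words}
There are $P,Q \in B_1 \cap \dots \cap B_q$ with $P \equiv_{qm} Q$, $z_q(P) = 1$ and $z_q(Q) = -1$.
\end{lemma}
\begin{proof}
Call $(P,Q)$ an \emph{$(i,h)$-pair} if:
\begin{itemize}
\item both words use only letters of index at most $i$;
\item for $j < i$, both lie in $B_j$ and $z_j(P) = z_j(Q) = 0$;
\item $z_i(P) = 1$, $z_i(Q) = -1$, and $|z_i(x)| \leq h$ for all prefixes $x$ of $P$ or $Q$.
\end{itemize}
Let $(P,Q)$ be such a pair, with $P \equiv_k Q$ and $k \leq qm$, and put $E := (PQ)^N$. By~\eqref{eq:trans}, $P$ and $Q$ translate counter $i$ by $1$ and $-1$. Also, all products of at least $N$ factors from $\{P,Q\}$ are $\equiv_k$-equivalent. We use two operations.

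First, $(EPE,EQE)$ is an $(i,h+2)$-pair, since counter $i$ has absolute value at most $2$ at the start of each factor $P$ or $Q$. We check $EPE \equiv_{k+1} EQE$ using (EF). Match a position outside the middle factor with the same position of the same factor of the other word. Match a position in the middle $P$ of $EPE$ with its copy in the factor $P$ just after the middle of $EQE$. Match a position in the middle $Q$ of $EQE$ with its copy in the factor $Q$ just before the middle of $EPE$. In the last two cases, at least $2N-1$ whole factors remain on each side. In all cases, then, the prefixes and the suffixes are $\equiv_k$-equivalent.

Second, if $i < q$ and $h + 1 < L/2$, then $(Ea_{i+1}E,\, EPa_{i+1}QE)$ is an $(i+1,1)$-pair of $\equiv_k$-equivalent words. Indeed, counter $i$ is $0$ or $1$ at the start of each factor and ends at $0$. The number of letters of index $i$ is even in $E$ and odd in $QE$, so counter $i+1$ ends at $1$ and $-1$, respectively.

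Start with the $(1,1)$-pair $a_1 \equiv_0 b_1$. For $i = 1,\dots,q$, apply the first operation $m$ times, reaching an $(i,2m+1)$-pair, and then, if $i<q$, apply the second once.
\end{proof}

A single counter already shows that Theorem~\ref{thm:ap} is optimal; cf.~\cite{BK78,Tho84}.

\begin{corollary}\label{cor:aplower}
The least $k$ such that $\SL^k$ contains all aperiodic semigroups of order at most $n$ is $\Theta(n^{1/3})$. The bound in Corollary~\ref{cor:nfa} is also optimal up to a constant factor.
\end{corollary}
\begin{proof}
Take $q = 1$. The non-empty maps in $T_1$ are translations restricted to intervals, so $|T_1| \leq L^3 \leq (16m)^3$. By Lemmas~\ref{lem:sound} and~\ref{lem:words}, $T_1 \in \AP \setminus \SL^m$. The two languages $\{w \in B_1 : z_1(w) = \pm 1\}$ are first order definable, have automata with fewer than $L$ states, and cannot be separated at depth $m$.
\end{proof}

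\subsubsection*{A small monoid for one counter}
To get from $m^3$ down to $m^2$, we count modulo $L$ and certify that a residue is non-zero by guessing its $2$-adic valuation. Let
\[ \Omega_V := \Z_L \sqcup \{(y,j) : 0 \leq j < t,\ y \in 2^j\Z_L\}. \]
Let $V$ be the monoid of partial maps of $\Omega_V$ generated by
\begin{gather*}
\alpha \colon y \mapsto (y+1,0), \qquad \beta \colon y \mapsto (y-1,0), \qquad \nu \colon y \mapsto (-y,0) \qquad (y \in \Z_L),\\
\delta \colon (y,j) \mapsto (y,j+1) \text{ if } (y,j+1) \in \Omega_V, \qquad \gamma \colon (y,j) \mapsto y \text{ if } y \notin 2^{j+1}\Z_L.
\end{gather*}
From $(y,0)$, a first return to $\Z_L$ must use a word $\delta^j\gamma$ with $j < t$, and it ends at $y$. Such a return exists if, and only if, $y \neq 0$.

\begin{lemma}\label{lem:V}
$|V| = O(m^2)$.
\end{lemma}
\begin{proof}
Call $\alpha\delta^j\gamma$, $\beta\delta^j\gamma$ and $\nu\delta^j\gamma$, for $j<t$, \emph{blocks}. A block is a map $y \mapsto \pm y + y_0$ restricted to a coset of $2^{j+1}\Z_L$. Apart from the at most $t$ non-empty powers of $\delta$, every non-empty map in $V$ has the form $\xi w\zeta$, where
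\[ \xi \in \{1\} \cup \{\delta^i\gamma : i < t\}, \qquad \zeta \in \{1\} \cup \{\alpha\delta^j,\beta\delta^j,\nu\delta^j : j < t\}, \]
and $w$ is a product of blocks or the identity on $\Z_L$. A non-empty intersection of cosets is a coset. So, for some $0 \leq s \leq t$, the map $w$ has the form $y \mapsto \pm y + y_0$ from a coset $K$ of $2^s\Z_L$ onto another, $K'$. Given $K$ and $K'$, there are at most $2^{t-s+1}$ such maps.

A coset of $2^i\Z_L$ meets $\max\{1,2^{s-i}\}$ cosets of $2^s\Z_L$. If $\xi = \delta^i\gamma$, then $K$ must meet $2^i\Z_L$. If $\zeta$ is $\alpha\delta^j$, $\beta\delta^j$ or $\nu\delta^j$, then $K'$ must meet its domain, a coset of $2^j\Z_L$. Hence, for given $s$, there are $O(2^s+t)$ choices for each of $(\xi,K)$ and $(K',\zeta)$. Finally, $\sum_{s=0}^t 2^{t-s}(2^s+t)^2 = O(4^t + t^22^t) = O(L^2)$.
\end{proof}

\subsubsection*{Selecting a counter}
Let $\Omega_U := \{1,\dots,q+1\} \times \{-,+\}$. For $1 \leq j \leq q+1$, let $\ell_j$ and $\rho_j$ be the partial identities on $\{(i,-) : i < j\}$ and $\{(i,+) : i > j\}$, respectively. Call a partial map \emph{local at $j$} if its domain and image lie in $\{j\} \times \{-,+\}$. Let $\sigma_j^\pm$ be the local map sending both $(j,-)$ and $(j,+)$ to $(j,\pm)$. The identity, the $\ell_j$, the $\rho_j$ and the local maps form a monoid $U$. Its elements never change the first coordinate.

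Let $A := \{a_j,b_j,e_j : 1 \leq j \leq q\} \cup \{c,g\}$. Each letter $a \neq g$ has four \emph{options}, numbered $0,1,2,3$ and given by the following tuples $f_a \in U^{\Z_4}$ and $f'_a \in V^{\Z_4}$:
\[
\begin{array}{c|c|c}
a & f_a & f'_a\\ \hline
a_j & (\ell_j,\ \rho_{j+1},\ \sigma_j^-,\ \sigma_{j+1}^+) & (1,1,\alpha,\nu)\\
b_j & (\ell_j,\ \rho_{j+1},\ \sigma_j^-,\ \sigma_{j+1}^+) & (1,1,\beta,\nu)\\
e_j & (\ell_j,\ \rho_j,\ \sigma_j^-,\ \sigma_j^+) & (1,1,1,1)\\
c & (1,1,1,1) & (1,1,\delta,\gamma)
\end{array}
\]
The letter $g$ selects the option. Precisely, let $S$ be the semigroup of partial maps of $\Z_4 \times \Omega_U \times \Omega_V$ generated by
\[ (p,x,y) \cdot g := (p+1,x,y), \qquad (p,x,y) \cdot a := (0,\, xf_a(p),\, yf'_a(p)) \quad (a \neq g). \]

\begin{lemma}\label{lem:size}
$|S| = O(qm^2)$.
\end{lemma}
\begin{proof}
A word that is not a power of $g$ has the form $g^iaw$ with $a \neq g$. It acts by
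\[ (p,x,y) \mapsto (p',\, xf_a(p+i)u,\, yf'_a(p+i)v), \]
where $p' \in \Z_4$, $u \in U$ and $v \in V$ depend only on $w$. This map is determined by $i \bmod 4$, by $p'$, and by the tuples $f_au$ and $f'_av$. There are at most $4|V|$ tuples $f'_av$. By Lemma~\ref{lem:V}, it suffices to show that there are $O(q)$ tuples $f_au$.

Let $U_j$ consist of $1$, $\ell_j$, $\rho_j$, $\rho_{j+1}$ and the maps local at $j$ or $j+1$, omitting indices above $q+1$. Its size is bounded. We check that each tuple $f_au$ has all its entries in a single $U_j$. This is clear if $a = c$, if $u = 1$, or if $u$ is local. Otherwise, let $a$ have index $j$. If $u = \ell_i$ with $i \leq j$, then $f_au = (\ell_i,\emptyset,\emptyset,\emptyset)$. If $u = \rho_i$ with $i > j$, then $f_au = (\emptyset,\rho_i,\emptyset,\emptyset)$. In the remaining cases, all entries lie in $U_j$.
\end{proof}

For $1 \leq i \leq q$ and $|z| < L/2$, write $[i,z]$ for the state $(0,(i,+),z+L/2)$, whose last coordinate lies in $\Z_L$. For $w \in A^*$, let $\overline{w} \in C^*$ be obtained by erasing the letters outside $C$.

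\begin{lemma}\label{lem:runs}
\leavevmode
\begin{enumerate}
\item If $[i,0] \cdot w = [i,z]$, then $\overline{w} \in B_i$ and $z_i(\overline{w}) = z$.
\item There is a homomorphism $\theta \colon C^+ \to A^+$ such that, for every $i \leq q$ and non-empty $u \in B_i$, some word $w \equiv_{qm} \theta(u)$ satisfies $[i,0] \cdot w = [i,z_i(u)]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The $\Omega_U$-coordinate stays in $\{i\} \times \{-,+\}$. So a letter $a_j$ or $b_j$ must use option $2$ if $j = i$, option $3$ if $j = i-1$, and option $0$ or $1$ otherwise. Since $-L/2 = L/2$ in $\Z_L$, the residue stored in the last coordinate after a prefix $x$ of $w$ is $z_i(\overline{x}) + L/2$. Each application of $\alpha$, $\beta$ or $\nu$ is followed by a return to $\Z_L$, so this residue is never $0$. As $|z_i(\overline{x})|$ changes by at most $1$ per letter, it stays below $L/2$. Both assertions follow.

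(2) Let $\theta(a_j)$ be obtained from
\[ e_1e_2 \cdots e_j\; a_j\; e_j \cdots e_2e_1\; c^t \]
by inserting $g^{4N}$ before each letter, and define $\theta(b_j)$ likewise. Since $g^{4N+p} \equiv_{qm} g^{4N}$, we may choose the option of each letter freely without leaving the $\equiv_{qm}$-class of $\theta(u)$.

For $e_h$, choose option $1$ if $h < i$ and option $0$ if $h > i$. If $i \leq j$, choose option $2$ for the first $e_i$ and option $3$ for the second. For the central letter, choose option $0$, $2$, $3$ or $1$ according as $i < j$, $i = j$, $i = j+1$ or $i > j+1$. The $\Omega_U$-coordinate is then $(i,-)$ between the two occurrences of $e_i$, and $(i,+)$ elsewhere, so all these steps are defined. If the central letter applied $\alpha$, $\beta$ or $\nu$, the new residue is non-zero because $u \in B_i$, and we use the letters $c$ to return to $\Z_L$. All unused letters $c$ take option $0$.
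\end{proof}

\begin{theorem}\label{thm:lower}
We have $\kappa(n,r) = \Theta(\sqrt{rn})$, uniformly for $2 \leq r \leq n$. The lower bound is attained by semigroups with fewer than $3r$ generators. In particular, Corollary~\ref{cor:sep} is optimal up to a constant factor over an alphabet of five letters.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. Take $P,Q$ from Lemma~\ref{lem:words}. For $i \leq q$, let $s_i \in S$ be the value of the word given by Lemma~\ref{lem:runs}(2) for $i$ and $P$. Let $s_{q+1}$ be the value of the word given for $q$ and $Q$. Since $\theta(P) \equiv_{qm} \theta(Q)$, the set $X := \{s_1,\dots,s_{q+1}\}$ is $\SL^{qm}$-pointlike.

Suppose that $X$ is $\AP$-pointlike. Then, for every $k'$, there are pairwise $\equiv_{k'}$-equivalent words $w_i$ with values $s_i$. Take $k$ from Lemma~\ref{lem:sound}. As $\overline{w}$ is first order interpretable in $w$, the words $\overline{w}_i$ are pairwise $\equiv_k$-equivalent when $k'$ is large. By Lemma~\ref{lem:runs}(1), $\overline{w}_i \in B_i$ for $i \leq q$ and $\overline{w}_{q+1} \in B_q$, while $z_q(\overline{w}_q) = 1$ and $z_q(\overline{w}_{q+1}) = -1$. This contradicts Lemma~\ref{lem:sound}.

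By Lemma~\ref{lem:size}, there is an absolute integer $c_0$ with $|S| \leq c_0qm^2$. We have shown that $\kappa(n,r) > qm$ whenever $q < r$ and $c_0qm^2 \leq n$. If $n \geq c_0$, choose
\[ q := \min\{r-1, \lfloor n/c_0 \rfloor\} \geq \frac{r}{2c_0}, \qquad m := \Big\lfloor \sqrt{n/(c_0q)} \Big\rfloor \geq 1. \]
Then $qm \geq \frac12\sqrt{qn/c_0} \geq \sqrt{rn}/(3c_0)$, and $|A| = 3q+2 < 3r$. If $n < c_0$, then $\kappa(n,r) \geq 1 > \sqrt{rn}/(3c_0)$ trivially.
\end{proof}

\subsubsection*{The number of generators}
Define $\kappa_p(n,r)$ like $\kappa(n,r)$, but using only semigroups with at most $p$ generators.

\begin{proposition}\label{prop:gens}
Fix $p \geq 6$. Then $\kappa_p(n,r) = \Omega(\sqrt{rn}/\log^2 n)$, uniformly for $2 \leq r \leq n$, and $\kappa_p(n,n) = O(n\log\log n/\log n)$.
\end{proposition}
\begin{proof}
For the lower bound, we write indices in binary, with $\tau := \lambda(q)$ digits. For $1 \leq i \leq q$, let $\pi_i$ be the word of length $\tau$ over $\{0,1\}^2$ whose first track spells $i$ and whose second track spells $\max\{i-1,1\}$. Consider the disjoint union of $q$ cycles labelled $\pi_i\#$. At most $q(\tau+1)^2$ words of length at most $\tau$ can be read in it, and a longer word can be read from at most one vertex. So its transition monoid has order $O(q\tau^2)$. Replace $\Omega_U$ by the set of pairs consisting of a vertex of these cycles and a set $F \subseteq \{1,2\}$ of tracks.

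Use the six letters $0,1,a,b,c,g$, where $c$ and $g$ act as before. The four options of a digit are the four labels in $\{0,1\}^2$. Each follows the edge with that label, and deletes from $F$ the tracks in which the label differs from the digit. All options of $a$ and $b$ follow the edge $\#$ and reset $F$ to $\{1,2\}$. Option $2$ requires $1 \in F$, and applies $\alpha$ or $\beta$, respectively. Option $3$ requires $F = \{2\}$, and applies $\nu$. Options $0$ and $1$ require $F = \emptyset$ and, like the digits, leave the $\Omega_V$-coordinate alone. The number of letters is now bounded, so the first paragraph of the proof of Lemma~\ref{lem:size} gives $|S| = O(q\tau^2m^2)$.

Let $[i,z]$ now have, as its middle coordinate, the initial vertex of the $i$th cycle with $F = \{1,2\}$. To define $\overline{w}$, keep each occurrence of $a$ or $b$ for which the digits since the previous $a$ or $b$, or since the start, spell some $j \in \{1,\dots,q\}$, and give it the index $j$. This is a first order interpretation. In a run from $[i,0]$, each of these groups has exactly $\tau$ digits. After it, $1 \in F$ exactly when the group spells $i$, and $F = \{2\}$ exactly when $i \geq 2$ and it spells $i-1$. Hence Lemma~\ref{lem:runs}(1) holds with the same proof. For Lemma~\ref{lem:runs}(2), build $\theta(a_j)$ and $\theta(b_j)$ from the digits of $j$ followed by $ac^t$ or $bc^t$, and choose the options of the digits according to $\pi_i$. The proof of Theorem~\ref{thm:lower} now applies with $c_0 = O(\log^2 n)$.

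For the upper bound, note that the number $D$ in the proof of Theorem~\ref{thm:upper} may be replaced by the total dimension of the distinct representations $\mu_J$. Moreover, $\mu_J$ can be chosen to depend only on the isomorphism type of the partial action used in Fact~\ref{fac:rep}. Let $E \geq 1$. If that action has more than $E$ points, then $|J| > d_JE$; such classes contribute at most $n/E$ in total. On each side, there are at most $E(E+1)^{pE}$ isomorphism types of actions on at most $E$ points, each contributing at most $E$. So the total dimension is at most $n/E + 2E^2(E+1)^{pE}$. For large $n$, take $E := \lfloor \log n/(2p\log\log n) \rfloor$, so that $(E+1)^{pE} \leq \sqrt{n}$.
\end{proof}

\end{document}
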